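\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{fact}[subsection]{Fact}
\newenvironment{question}%
  {\refstepcounter{subsection}\medbreak\noindent{\bf Question \thesubsection\space}}%
  {\par\medbreak}
\newenvironment{remark}%
  {\refstepcounter{subsection}\medbreak\noindent{\bf Remark \thesubsection\space}}%
  {\par\medbreak}
\newenvironment{proof}[1][Proof]%
  {\medbreak\noindent{\it #1:\space}}%
  {\par\noindent\vrule height 5pt width 5pt depth 0pt\smallbreak}
\newcommand{\df}{\bf}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\Dn}{\mathord\Downarrow}
\newcommand{\UN}{\mathbf{1}}
\newcommand{\ZERO}{\mathbf{0}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gen}[1]{\langle #1\rangle}

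\title{Dimension and local finiteness in co-Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cV_{n,d}$ be the variety of co-Heyting algebras whose $n$-generated subalgebras have dimension at most $d$. Darni\`ere and Junker asked which of these varieties are locally finite. We give the complete answer: for $n\geq2$ this happens if and only if $d<2n$, and for $n=1$ if and only if $d=0$. The same inequalities characterise those $\cV_{n,d}$ all of whose subvarieties have the finite model property. Below the threshold, every $m$-generated algebra has dimension at most $12m+2n$. At the threshold, $n+1$ elements already generate an infinite algebra. In particular a variety of Heyting algebras is locally finite as soon as its free algebra on two generators has dimension at most $3$, and $3$ cannot be replaced by $4$. As an application we determine all the sequences which occur as the dimensions of the finitely generated free algebras of a non locally finite variety.
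\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\bf MSC 2020:} 06D20, 03B55, 08B20}}

\section{Introduction}

Darni\`ere and Junker \cite{DJ} proved that for all $n,d$ there is a term $t_{n,d}$ which computes, from any $n$ generators of a co-Heyting algebra, its largest element of codimension at least $d$. The equation $t_{n,d+1}=\ZERO$ therefore defines the variety $\cV_{n,d}$ of the algebras whose $n$-generated subalgebras have dimension at most $d$. These varieties play the role of the Burnside varieties of group theory: the free algebra on $n$ generators of a variety is finite exactly when this variety lies in $\cV_{n,d}$ for some $d$. The last question of \cite{DJ} (question~8.4) is the corresponding Burnside problem, namely to find the pairs $(n,d)$ for which $\cV_{n,d}$ is locally finite.

Behind it lies the problem of recognising local finiteness from a bounded number of generators. For varieties of closure algebras one generator is enough, by the work of Segerberg and Maksimova (see \cite[chapter~12]{CZ}). Heyting algebras behave much worse: Mardaev \cite{Mar} found a continuum of minimal non locally finite varieties of them. Bezhanishvili and Grigolia \cite[problem~2.4]{BG} asked whether two generators might nevertheless suffice, and Benjamins \cite{Ben} obtained a positive answer in width~$2$. Hyttinen and Quadrellaro \cite{HQ} then showed that in general no fixed number of generators is enough. So $\cV_{n,d}$ is not locally finite when $d$ is large with respect to $n$; the values of $d$ provided by their construction are exponential in $n$. In the other direction, for $d<n$ the variety $\cV_{n,d}$ consists of the algebras of dimension at most $d$, which form a locally finite variety \cite{Kom,Kuz}. We know of no earlier result on the local finiteness of $\cV_{n,d}$ for $d\geq n\geq2$ in the positive direction.

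We solve the problem for all $n$ and $d$. Put
\[
  \delta(1)=1,\qquad \delta(n)=2n\quad\text{for }n\geq2 .
\]

\begin{theorem}\label{th:main}
  For all integers $n\geq1$ and $d\geq0$ the following are equivalent:
  \begin{enumerate}
    \item $d<\delta(n)$.
    \item $\cV_{n,d}$ is locally finite.
    \item Every $(n+1)$-generated algebra in $\cV_{n,d}$ is finite.
    \item Every finitely generated algebra in $\cV_{n,d}$ is Hausdorff.
    \item Every subvariety of $\cV_{n,d}$ has the finite model property.
  \end{enumerate}
\end{theorem}

Thus the question of Bezhanishvili and Grigolia has a positive answer as long as the free algebra on two generators has dimension at most $3$, and a negative one from dimension $4$ on. In logical terms, an intermediate logic is locally tabular as soon as, for a single $n\geq2$, the chains of its $n$-variable canonical frame have at most $2n$ points. This bound is optimal for every $n\geq2$.

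For a variety $\cV$ let $\dim_n\cV$ denote the dimension of its free algebra on $n$ generators. In section~\ref{se:rigid} we prove the positive half of theorem~\ref{th:main} with an explicit estimate, whose slope does not depend on $n$.

\begin{theorem}\label{th:linear}
  If $\dim_n\cV<2n$ for some $n\geq2$, then $\dim_m\cV\leq 12m+2n$ for every $m$.
\end{theorem}

The idea is that a long chain in the spectrum of an $m$-generated algebra contains long segments on which the generators are constant. Along such a segment one new generator can be made to produce two dimensions, instead of the obvious one.

In section~\ref{se:example} we build infinite $(n+1)$-generated algebras in which $n$ generators never do better than this. With these examples we describe in section~\ref{se:sequences} every dimension sequence which is not of linear growth.

\begin{theorem}\label{th:sequences}
  Let $(d_n)_{n\geq1}$ be a sequence in $\NN\cup\{\infty\}$. If it is non-decreasing and $d_n\geq\delta(n)$ for every $n$, then there is a variety $\cV$ such that $\dim_n\cV=d_n$ for every $n$. These two conditions are also necessary whenever $\sup_n(d_n-12n)=\infty$, in particular whenever some $d_n$ is infinite.
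\end{theorem}

Section~\ref{se:fmp} deals with the finite model property and completes the proof of theorem~\ref{th:main}. A short appendix lists what remains open.

\begin{remark}
  Our examples start from an idea of \cite{HQ}: an ordered set made of levels of $2^n+1$ points, each omitting at most one point of the preceding level. There the effect of $n$ generators needs about $2^n$ levels to die out. We add to each level further points, called decoys, which make it die out at once. In section~\ref{se:fmp} we place a finite configuration beyond an infinite ladder in order to destroy the finite model property, a device that goes back to Kuznetsov and Ger\v ciu \cite{KG}.
\end{remark}

\begin{remark}
  We keep the co-Heyting conventions of \cite{DJ}, whose strong order is the natural tool in section~\ref{se:rigid}. The statements pass to Heyting algebras by reversing the order. Dimension $d$ then corresponds to frames of depth $d+1$.
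\end{remark}

\section{Prerequisites}

\paragraph{Co-Heyting algebras and dimension.}
A {\df co-Heyting algebra} is a bounded distributive lattice $L$ in which there is, for all $a,b$, a least element $a-b$ among the $c$ satisfying $a\leq b\vee c$. The subalgebra generated by a tuple $a$ is written $\gen a$. The {\df strong order} $b\ll a$ means that $b\leq a$ and $a-b=a$. It has the same meaning in $L$ and in its subalgebras.

The {\df dimension} of $L$ is the supremum of the lengths of the chains of prime filters of $L$, a chain of $d+1$ points having length $d$. We do not distinguish between infinite dimensions. As in \cite{DJ}, $dL$ is the ideal of the elements of codimension at least $d$, and $L$ is {\df Hausdorff} if $\bigcap_d dL=\{\ZERO\}$. We use the following results (theorem~3.8, proposition~8.2, and corollaries~3.9, 3.11 and 5.5 of \cite{DJ}, numbered as in the arXiv version).

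\begin{fact}\label{fa:DJ}
  Let $L$ be a co-Heyting algebra and $d\in\NN$.
  \begin{enumerate}
    \item $\dim L\geq d$ if and only if $L$ contains a chain $\ZERO\neq x_d\ll\cdots\ll x_0$.
    \item For $a\in L^n$, the element $t_{n,d}(a)$ generates the ideal $d\gen a$ of $\gen a$. Hence it is non zero if and only if $\dim\gen a\geq d$.
    \item If $L$ is finitely generated then $L/(d+1)L$ is finite. Its dimension is $d$ if $\dim L\geq d$, and it is equal to $L$ if $\dim L\leq d$.
  \end{enumerate}
\end{fact}

So a variety $\cV$ is locally finite if and only if all the $\dim_n\cV$ are finite. Moreover $\dim_n\cV\leq d$ is equivalent to $\cV\subseteq\cV_{n,d}$. If $\cV$ is generated by a class of algebras, $\dim_n\cV$ is therefore the supremum of the dimensions of their $n$-generated subalgebras. A variety has the {\df finite model property} if it is generated by its finite members.

\paragraph{Ordered sets.}
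For a point $p$ of an ordered set $P$, the sets $p\up$, $p\dn$ and $p\Dn$ consist of the points which are respectively $\geq p$, $\leq p$ and $<p$. If $q<p$ with no point in between, then $p$ {\df covers} $q$. The increasing subsets of $P$ form a co-Heyting algebra $L(P)$, where $A-B$ is the increasing set generated by $A\setminus B$. If $Q$ is a decreasing subset of $P$, the trace on $Q$ is a morphism from $L(P)$ onto $L(Q)$.

Every finite co-Heyting algebra is isomorphic to $L(P)$ for a finite $P$, and its dimension is the maximal length of a chain of $P$. For $A\in L(P)$ let $A^+$ be the set of non minimal points of $A$. When $P$ is finite we have
\begin{equation}\label{eq:ll}
  B\ll A\iff B\subseteq A^+,\qquad\text{hence}\qquad (A-B)\cap B\ll A .
\end{equation}

\paragraph{Colours and types.}
Let $P$ be well founded and $a\in L(P)^m$. The indices $e\in\{1,\dots,m\}$ are called {\df colours}. A point $p$ {\df carries} $e$ if $p\in a_e$, and its {\df label} $c(p)$ is the set of colours it carries.

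We define by induction the {\df type} $\tau(p)$ of each point. A type is a pair $t=(c,S)$ made of a label and a set of types, and we write $t'<t$ for $t'\in S$. The {\df view} of $p$ is the set $S(p)=\tau(p\Dn)$, whose members are the types {\df seen} by $p$.
\begin{itemize}
  \item If $S(p)$ has a greatest element $t$ and the label of $t$ is $c(p)$, then $\tau(p)=t$. We say that $p$ is {\df absorbed} by $t$.
  \item Otherwise $\tau(p)=(c(p),S(p))$.
\end{itemize}
An immediate induction shows that $T=\tau(P)$ is an ordered set, that $\tau(p)$ has label $c(p)$, and that $\tau(p\dn)=\tau(p)\dn$. Two points with the same label and the same view have the same type. The {\df height} of a type is its foundation rank in $T$. The next fact is a form of the criterion of Esakia and Grigolia \cite{EG}; see also \cite{Bel,HQ}.

\begin{fact}\label{fa:types}
  If $T$ is finite, then $\tau^{-1}$ is an isomorphism from $L(T)$ onto $\gen a$. In particular $\dim\gen a$ is the maximal height of a type.
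\end{fact}

\begin{proof}
Since $\tau(p\dn)=\tau(p)\dn$, the map $\tau^{-1}$ is an embedding, and its image contains $a$. So we may regard $a$ as a tuple of $L(T)$. By finite duality, it is enough to check that $\gen a$ separates the points of $T$. If not, choose two distinct unseparated types $t,t'$ with the least sum of heights. They have the same label, and every type below one of them is unseparated from a type below the other. By minimality $t\Dn\subseteq t'\dn$ and $t'\Dn\subseteq t\dn$. Up to symmetry this leaves $t\Dn=t'\Dn$ or $t\Dn=t'\dn$, and both are excluded by the definition of types.
\end{proof}

\section{Rigid intervals}\label{se:rigid}

In this section $P$ is a finite ordered set. We call an interval $[z,s]$ of $P$ {\df rigid} if:
\begin{itemize}
  \item[(R1)] whenever $x,y\in[z,s]$ and $y$ covers $x$, the point $y$ covers some other point of $P$;
  \item[(R2)] $x\Dn\neq y\Dn$ for all distinct $x,y\in[z,s]$.
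\end{itemize}
A subinterval of a rigid interval is rigid.

\begin{remark}\label{re:rigid}
  If $a$ generates $L(P)$, then $\tau$ is one-to-one by fact~\ref{fa:types}. Hence $[z,s]$ is rigid whenever $z\leq s$ have the same label. Moreover at most one point has the empty label, because all such points have the same type.
\end{remark}

We write ``$E\ll_k C$ in $L$'' when the algebra $L$ contains a chain $E=E_k\ll\cdots\ll E_0=C$. The first lemma obtains two steps from one generator.

\begin{lemma}\label{le:two}
  Let $[z,s]$ be rigid, and let $C\in L(P)$ satisfy $C\subseteq z\up$ and $s\in C^{++}$. Then there are $N,E\in L(P)$ such that $s\in E$ and $E\ll_2C$ in $\gen{C,N}$.
\end{lemma}

\begin{proof}
Let $B=C^+\cap s\dn$, a subset of $[z,s]$ with at least two points. Suppose that every point of $B$ is above every point of $s\dn\setminus B$. Then $x\Dn=s\dn\setminus B$ for every minimal point $x$ of $B$, so by (R2) there is only one such $x$. A minimal point of $B\setminus\{x\}$ then covers $x$ and nothing else, against (R1).

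So there are $y,q\leq s$ with $y\in C^+$, $q\notin C^+$ and $q\nleq y$. Put
\[
  N=y\up\cup q\up,\qquad E_1=(C-N)\cap N .
\]
By \eqref{eq:ll} we have $E_1\ll C$, so $q\notin E_1$. There is a point of $C$ strictly below $y$, and it is not in $N$. Hence $y\in E_1$, and consequently $N-E_1=q\up$. The element $E=(E_1-q\up)\cap q\up$ thus belongs to $\gen{C,N}$, and $E\ll E_1$. It contains $s$, because $y\in E_1\setminus q\up$ and $y,q\leq s$.
\end{proof}

This lemma applies only once we are inside $z\up$. Entering it by adding $z\up$ as a generator would lead to the bound $2n-1$. The missing unit comes from the following configuration. A {\df hook} is a tuple $(u,x,v,y,q)$ of points such that
\[
  u<x<y,\qquad v<y,\qquad u\nleq v,\qquad v\nleq x,\qquad q\nleq y,
\]
and which satisfies one of the two conditions:
\begin{itemize}
  \item[(H1)] $u\nleq q$;
  \item[(H2)] $v<q$, $x\nleq q$ and $y$ covers $v$.
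\end{itemize}

\begin{lemma}\label{le:four}
  Let $C\in L(P)$ and let $(u,x,v,y,q)$ be a hook with $u\in C^+$. Then there are $N_1,N_2,E\in L(P)$ such that $E\ll_4C$ in $\gen{C,N_1,N_2}$ and
  \[
    y\up\cap q\up\subseteq E\subseteq x\up\cap v\up .
  \]
\end{lemma}

\begin{proof}
Let $N_1=u\up\cup q\up$ and $N_2=x\up\cup v\up\cup q\up$. We have $u\notin N_2$ and $v\notin N_1$, hence
\[
  N_1-N_2=u\up,\qquad N_2-N_1=v\up .
\]
We claim that $\gen{N_1,N_2}$ also contains $x\up$ and a set $A$ such that $q\in A$ and $y\notin A$.

Under (H1) take $A=N_1-u\up=q\up$. Then $x\up=N_2-(v\up\cup A)$.

Under (H2) we have $x\up=N_2-v\up$. Take $A=(N_1\cap v\up)-x\up$, which contains $q$. The only points of $v\up\cap y\dn$ are $v$, which is not in $N_1$, and $y$, which is in $x\up$. So $y\notin A$.

Now let $E=\big((x\up\cap v\up)-A\big)\cap A$. It contains $y\up\cap q\up$, and by \eqref{eq:ll}
\[
  E\ll x\up\cap v\up\ll x\up\ll u\up\ll C .
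\]
\end{proof}

\begin{lemma}\label{le:hook}
  Let $p_0<\cdots<p_{10}$ with $[p_0,p_{10}]$ rigid, and let $p_0\in C\in L(P)$. Then $p_{10}\dn$ contains a hook whose first entry is in $C^+$ and whose second or third entry is in $p_0\up$.
\end{lemma}

\begin{proof}
Put $\mu(p)=p\dn\setminus C^+$ and $\nu(p)=p\Dn\cap C^+$. If there are $v\in\mu(p_6)\setminus\mu(p_2)$ and $q\in\mu(p_{10})\setminus\mu(p_6)$, then $(p_1,p_2,v,p_6,q)$ is a hook of kind (H1), because $p_1\in C^+$ and $v,q\notin C^+$. Otherwise $\mu(z)=\mu(s)$, where $(z,s)$ is $(p_2,p_6)$ or $(p_6,p_{10})$. From now on all points are taken in $s\dn$. We have
\begin{equation}\label{eq:nu}
  z<b\text{ and }w\neq b\quad\Longrightarrow\quad \nu(b)\neq\nu(w).
\end{equation}
Indeed if $z\not<w$ then $z\in\nu(b)\setminus\nu(w)$. If $z<w$ then $b\Dn$ and $w\Dn$ have the same trace $\mu(z)$ outside $C^+$, and they differ by (R2).
\smallskip

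{\it First case: no point $b>z$ is covered by two points.} Choose $z<x_0<x_1<x_2<x_3\leq s$ such that each $x_{i+1}$ covers $x_i$. By assumption $[x_0,s]$ is a chain. By (R1), $x_2$ covers a point $v\neq x_1$ and $x_3$ covers a point $q\neq x_2$. These points are incomparable with $x_1$ and $x_2$ respectively, so neither is above $x_0$. Then $(x_0,x_1,v,x_2,q)$ is a hook of kind (H1).
\smallskip

{\it Second case: some $b>z$ is covered by two points $y,y'$.} By (R2), after exchanging $y$ and $y'$ if necessary, $y$ covers a point $w\nleq y'$. By (R1), $y'$ covers a point $w'\neq b$. Both $w$ and $w'$ are incomparable with $b$.

If there is $u\in\nu(w)\setminus\nu(b)$, then $(u,w,b,y,y')$ is a hook of kind (H2). So we assume that $\nu(w)\subseteq\nu(b)$.

If there is $u\in\nu(w')\setminus\nu(b)$, then $u\not<w$, and $u\neq w$ since $u<y'$. Hence $(u,w',b,y',w)$ is a hook of kind (H1). So we also assume that $\nu(w')\subseteq\nu(b)$.

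By \eqref{eq:nu} we can now choose $u\in\nu(b)\setminus\nu(w)$ and $u'\in\nu(b)\setminus\nu(w')$. We take $u'=z$ unless $z<w'$. Note that $u\nleq w$ and $u'\nleq w'$. One of the following is then a hook of kind (H1):
\begin{itemize}
  \item $(u,b,w',y',w)$, if $u\nleq w'$;
  \item $(u',b,w',y',w)$, if $u'\nleq w$;
  \item $(u,w',u',y',w)$, if $u\leq w'$ and $u'\leq w$.
\end{itemize}
In the last case $u\neq w'$ because $u<b$, and $u\nleq u'$ because $u\nleq w$. Moreover $w'$ or $u'$ lies in $z\up$, by the choice of $u'$.
\end{proof}

\begin{proposition}\label{pr:run}
  Let $k\geq2$, let $p_0<\cdots<p_{2k+6}$ with $[p_0,p_{2k+6}]$ rigid, and let $p_0\in C\in L(P)$. Then there are $N_1,\dots,N_k,E\in L(P)$ such that $p_{2k+6}\in E$ and $E\ll_{2k}C$ in $\gen{C,N_1,\dots,N_k}$.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that $E$ can moreover be taken inside $p_0\up$. For $k=2$ this follows from lemmas~\ref{le:hook} and \ref{le:four}. If $E$ has been found for $k-1$, then $p_{2k+4}\in E$, hence $p_{2k+6}\in E^{++}$, and lemma~\ref{le:two} applies to $E$.
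\end{proof}

\begin{proof}[Proof of theorem~\ref{th:linear}]
Let $D\leq\dim_m\cV$ be a non negative integer. By fact~\ref{fa:DJ}, $\cV$ contains a finite algebra $L(P)$ of dimension $D$ generated by an $m$-tuple. Take a chain of $D+1$ points in $P$, remove its point with empty label if there is one, and cut the rest into maximal segments with constant label. Labels increase along the chain, so there are at most $m$ segments. If the $i$-th one has $\ell_i$ points, then $D\leq\sum_i\ell_i$. Each segment spans a rigid interval by remark~\ref{re:rigid}.

Call a segment long if $\ell_i\geq13$, and in that case put $K_i=\lfloor(\ell_i-7)/2\rfloor\geq3$. Suppose that $\sum K_i\geq n$. Then we can write $n=\sum k_i$, where for each long segment $k_i=0$ or $2\leq k_i\leq K_i$. Indeed, choose the $k_i$ successively as large as possible. If the last non zero one equals $1$, it is not the first because $n\geq2$, and we transfer to it one unit from the preceding one.

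Start with $C=P$ and apply proposition~\ref{pr:run} to the segments with $k_i\neq0$, in increasing order. The set $E$ obtained from one segment contains all the later segments, so it can serve as the next $C$. We end with $n$ elements of $L(P)$ and a non zero $E$ such that $E\ll_{2n}\UN$ in the subalgebra they generate. By fact~\ref{fa:DJ} this contradicts $\dim_n\cV<2n$.

Hence $\sum K_i<n$. Since $\ell_i\leq 2K_i+8$ for long segments and $\ell_i\leq12$ for the others, we get $D\leq12m+2n$.
\end{proof}

\section{The critical examples}\label{se:example}

Fix $n\geq1$ and a set $I$ with $2^n+1$ elements. The ordered set $X_n$ has one point $f_0$ at level $0$. Its points at level $k\geq1$ are the pairs $(k,B)$ with $B\subseteq I$ and $|B|\leq2$. The points $x_{k,i}=(k,\{i\})$ are called {\df relays}, and all the other points {\df decoys}. We put $f_k=(k,\emptyset)$. The order is defined as follows:
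\begin{quote}
  $(k,B)$ is above every point of smaller level, except, when $k\geq2$, the relays $x_{k-1,i}$ with $i\in B$.
\end{quote}
This relation is transitive, since the exceptions concern only consecutive levels. A decoy is below all the points of greater level.

Let $a\in L(X_n)^m$. We write $T_k$ for the set of types of the points of level at most $k$, and $h_k$ for their maximal height. Thus $h_{k+1}\leq h_k+1$, and the view of $f_{k+1}$ is $T_k$. A colour is {\df born} at the least level where it is carried, and $r_k$ is the number of colours born at level $k$. A colour born at level $k$ is carried by $f_{k+1}$ and by all the points of level at least $k+2$.

A relay of level $k$ is {\df lonely} if no other point of level at most $k$ has the same type. We say that $a$ {\df resolves} the level $k\geq1$ if all its relays are lonely. By fact~\ref{fa:types}, applied to the points of level at most $k$, a level resolved by a subtuple of $a$ is resolved by $a$.

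\begin{lemma}\label{le:resolve}
  \begin{enumerate}
    \item If $m\leq n$ then $a$ resolves no level.
    \item Some $(n+1)$-tuple resolves level $1$.
    \item If $a$ resolves level $k$, then it resolves all greater levels, and $h_{k+j}\geq j+1$ for every $j\geq0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
(1)\enskip Consider the relays $x_{k+1,i}$ such that $x_{k,i}$ is not lonely (all the relays of level $1$ if $k=0$). Like $f_{k+1}$ they have view $T_k$, hence they carry every colour born at a level $\leq k$. Those which are lonely must differ from each other and from $f_{k+1}$ by the colours born at level $k+1$. There are at most $2^{r_{k+1}}-1$ of them. By induction, the number of lonely relays at any level is at most $\sum_j(2^{r_j}-1)\leq2^m-1<|I|$.
\smallskip

(2)\enskip Since $|I|\leq2^{n+1}-1$, we can give distinct non empty labels to the relays of level $1$, the empty label to the other points of level at most $1$, and the full label to the remaining points.
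\smallskip

(3)\enskip The type of a lonely relay of level $k$ is not in $T_{k-1}$, so it is maximal in $T_k$. The view of $(k+1,B)$ is $T_k\setminus\{\tau(x_{k,i}):i\in B\}$, and these views are pairwise distinct. As $|I|\geq3$, a relay of level $k+1$ sees two distinct maximal elements of $T_k$. So it is not absorbed and its type is not in $T_k$. Any point of level at most $k+1$ with this type has level $k+1$ and is not absorbed, hence has the same view. So the relay is lonely. The bound on heights follows, since each relay is above $f_0$ and, from level $2$ on, above a relay of the preceding level.
\end{proof}

The decoys are there for the sake of the next lemma.

\begin{lemma}\label{le:decoy}
  If $a$ resolves no level, then every relay has the same view as some decoy of its level.
\end{lemma}

\begin{proof}
This is clear at level $1$. Let $k\geq1$. If $x_{k,i}$ is not lonely, then $x_{k+1,i}$ has the same view as $f_{k+1}$. If $x_{k,i}$ is lonely, choose a relay $x_{k,j}$ which is not. The type of $x_{k,j}$ is also that of another point of level at most $k$, and this point is not $x_{k,i}$. So $(k+1,\{i,j\})$ has the same view as $x_{k+1,i}$.
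\end{proof}

\begin{proposition}\label{pr:collapse}
  If $a\in L(X_n)^m$ resolves no level, then it has finitely many types, and their maximal height $D$ is at most $2m$.
\end{proposition}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. A colour carried by all points or by none can be deleted without changing the ordered set of types. So we assume that every colour is born at some level $\geq1$, and we put $r_j=0$ for $j\leq0$. Let $k$ be the last level at which a colour is born.

For $1\leq j\leq k$ let $a^{j}$ be the subtuple of the colours born before level $j$, and $D_j$ the maximal height of its types. Put $a^{k+1}=a$ and $D_{k+1}=D$. A point which carries only colours of $a^j$ has the same type for $a^j$ as for $a$. So, using the induction hypothesis,
\begin{equation}\label{eq:ind}
  h_{j-1}\leq D_j\leq 2(m-r_j-\cdots-r_k)\qquad(1\leq j\leq k).
\end{equation}
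Since $X_n$ is directed, a finite set of types of a tuple has a greatest element, which is the only one of maximal height. Unless otherwise stated, types refer to $a$.
\smallskip

{\it Step 1: the types stabilise.} Suppose that at some level $l\geq k$ every relay has the same type as a decoy of that level. Then all the points of level $l+1$ have view $T_l$ and carry every colour. Their common type absorbs all the later points, so $D=h_{l+1}$. By lemma~\ref{le:decoy} this applies to $l=k+2$, where all points have the full label. Hence there are finitely many types, and
\begin{equation}\label{eq:stab}
  D=h_{k+3}\leq h_{j-1}+k-j+4\qquad(1\leq j\leq k+3).
\end{equation}
If $r_k\geq2$ we conclude by \eqref{eq:ind} and \eqref{eq:stab} with $j=k$. If $r_{k-2}+r_{k-1}+r_k\geq3$ we conclude likewise with $j=\max(1,k-2)$. So from now on $r_k=1$, and either $r_{k-1}=0$, or $r_{k-1}=1$ and $r_{k-2}=0$.
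\smallskip

{\it Step 2: if $r_{j-1}=0$ and $r_j=1$, then one of the following holds.}
\begin{itemize}
  \item[(a)] $D_{j+1}\leq D_j+1$.
  \item[(b)] The $a^j$-type of $f_j$ has height $h_{j-1}+1$. In particular $h_{j-1}<D_j$.
\end{itemize}
If $T_{j-1}$ has no greatest element, $f_j$ is not absorbed and (b) holds. So let $t$ be the greatest element of $T_{j-1}$. Its label consists of all the colours born before level $j$.

We claim that $t=\tau(f_{j-1})$. This is trivial if $j=1$. Otherwise $f_{j-1}$ has view $T_{j-2}$, and it has the label of $t$ because $r_{j-1}=0$. If $t\in T_{j-2}$, then $f_{j-1}$ is absorbed by $t$. If not, $t$ is the type of a non absorbed point of level $j-1$. The view of this point is $T_{j-1}\setminus\{t\}$, which contains $T_{j-2}$ and so is equal to it. The claim follows.

Thus every point of level at least $j$ sees $t$. By induction on the level, its $a^{j+1}$-type is either $t$ or the type with view $T_{j-1}$ and one more colour. This gives (a).
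\smallskip

{\it Step 3: the last colour.} Let $e$ be the colour born at level $k$, and let $t$ be the greatest $a^k$-type, of height $D_k$. We show that
\begin{gather}
  D\leq D_k+3,\label{eq:three}\\
  D\leq h_{k-1}+3\quad\text{if the $a^k$-type of $f_k$ is $t$.}\label{eq:top}
\end{gather}
Suppose first that at level $k$ the colour $e$ is carried by a decoy or by two points. Then each relay of level $k+1$ carries every colour, and so does a decoy with the same view. Step 1 applies with $l=k+1$ and gives $D\leq h_{k-1}+3$, which implies both statements.

Otherwise $e$ is carried at level $k$ by a single relay $q$. All the types of $T_k$ except $\tau(q)$ are $a^k$-types, hence are $\leq t$. If $h_k\leq D_k$ then \eqref{eq:three} follows from \eqref{eq:stab}. If $h_k>D_k$, then $\tau(q)$ has height $D_k+1$ and lies above $t$. So it is the greatest element of $T_k$ and has the full label. Each point of level $k+1$ is then absorbed by $\tau(q)$, or sees only types $\leq t$. Hence $h_{k+1}=D_k+1$, and \eqref{eq:three} follows again from \eqref{eq:stab}.

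For \eqref{eq:top}, assume that $\tau(f_k)=t$, so that every point of level $k+1$ sees $t$. Those which are above $q$ have the type $\beta=\tau(f_{k+1})$, whose label is full. The others have view $t\dn$, so their type is $t$, or one fixed type $\gamma$ according to whether they carry $e$. Therefore $T_{k+1}\subseteq\beta\dn\cup\{\gamma\}$. A point of level $k+2$ sees $\beta$, so it is absorbed by $\beta$ or has view $T_{k+1}$. It follows that $\tau(f_{k+2})$ is the greatest element of $T_{k+2}$, and absorbs all the later points. So $D=h_{k+2}\leq h_{k-1}+3$.
\smallskip

{\it Step 4: conclusion.} Assume that $r_{k-1}=0$. By \eqref{eq:ind} it is enough to prove that $D\leq D_k+2$. Apply step 2 with $j=k$. In case (a) we are done. In case (b), if the $a^k$-type of $f_k$ is $t$, then $h_{k-1}=D_k-1$ and we use \eqref{eq:top}. If it is not $t$, then $h_{k-1}\leq D_k-2$ and we use \eqref{eq:stab} with $j=k$.

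Assume finally that $r_{k-1}=1$ and $r_{k-2}=0$. It is enough to prove that $D\leq D_{k-1}+4$. Apply step 2 with $j=k-1$. In case (a) this follows from \eqref{eq:three}. In case (b), \eqref{eq:stab} gives $D\leq h_{k-2}+5\leq D_{k-1}+4$.
\end{proof}

\begin{remark}\label{re:one}
  In a well founded ordered set with a least point, a single colour gives at most two types: one for the points which carry it, and one for the others. So the $1$-generated subalgebras have dimension at most $1$.
\end{remark}

Let $X_{n,\ell}$ be the set of the points of $X_n$ of level at most $\ell$. Then $L(X_{n,\ell})$ is a quotient of $L(X_n)$, of dimension $\ell$.

\begin{theorem}\label{th:example}
  Let $n,\ell\geq1$.
  \begin{enumerate}
    \item For $1\leq m\leq n$, the algebras $L(X_n)$ and $L(X_{n,\ell})$ belong to $\cV_{m,\delta(m)}$.
    \item $L(X_{n,\ell})$ has an $(n+1)$-generated subalgebra of dimension $\ell$, and $L(X_n)$ has an infinite $(n+1)$-generated subalgebra.
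  \end{enumerate}
\end{theorem}

\begin{proof}
We use fact~\ref{fa:types} throughout. The first point follows from lemma~\ref{le:resolve}(1) and proposition~\ref{pr:collapse}, or from remark~\ref{re:one} when $m=1$. For the second, let $a$ be an $(n+1)$-tuple which resolves level $1$. By lemma~\ref{le:resolve}(3) its trace on $X_{n,\ell}$ generates an algebra of dimension $\ell$. All these algebras are quotients of $\gen a$, which is therefore infinite.
\end{proof}

\section{Dimension sequences}\label{se:sequences}

\begin{proof}[Proof of theorem~\ref{th:sequences}]
We begin with necessity. Let $d_n=\dim_n\cV$, and assume that $d_n-12n$ is not bounded above. The sequence is non-decreasing by definition, and $d_n\geq2n$ for $n\geq2$ by theorem~\ref{th:linear}. Some algebra of $\cV$ has positive dimension, so it contains elements $\ZERO\neq x_1\ll x_0$. Then $x_1\ll\UN$, and $\gen{x_1}$ shows that $d_1\geq1$.

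Conversely let $(d_n)$ be non-decreasing with $d_n\geq\delta(n)$. For each $n\geq1$ and each integer $\ell$ such that $1\leq\ell\leq d_n$, we choose a finite algebra $L_{n,\ell}$ of dimension $\ell$. For $n\geq2$ it is $L(X_{n-1,\ell})$. For $n=1$ it is a quotient of the free algebra on one generator; such a quotient exists by fact~\ref{fa:DJ}, since this free algebra is infinite \cite{Nis}. Let $\cV$ be the variety generated by all the $L_{n,\ell}$.

As $L_{n,\ell}$ has an $n$-generated subalgebra of dimension $\ell$, we have $\dim_n\cV\geq d_n$. Now take any $m$-generated subalgebra of $L_{n,\ell}$. If $m<n$, its dimension is at most $\delta(m)\leq d_m$ by theorem~\ref{th:example}. If $m\geq n$, it is at most $\ell\leq d_n\leq d_m$. Hence $\dim_m\cV=d_m$ for every $m$.
\end{proof}

In particular
\[
  1,\ 4,\ 6,\ 8,\ \dots,\ 2n,\ \infty,\ \infty,\ \dots
\]
is the dimension sequence of a variety, for every $n\geq2$. So imposing several equations $t_{m,d_m+1}=\ZERO$ at the same time, in finite number, forces local finiteness only if one of them already does.

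\section{The finite model property}\label{se:fmp}

\begin{proposition}\label{pr:nofmp}
  For every $n\geq1$, the variety $\cV_{n,\delta(n)}$ has a subvariety without the finite model property.
\end{proposition}

\begin{proof}
Let $M$ be twice the number of points of level $1$ in $X_n$. An antichain of $X_n$ lies in two consecutive levels, so it has at most $M$ points. Let $Y$ be obtained by adding an antichain $\{w_0,\dots,w_M\}$ above all of $X_n$, and then a greatest point $\top$. This is a well founded ordered set. Let $\cV$ be the variety generated by $L(Y)$. We first check that for $a\in L(Y)^m$:
\begin{equation}\label{eq:Y}
  \text{if the trace of $a$ on $X_n$ resolves no level, then }\dim\gen a\leq2m .
\end{equation}
Let $m'$ be the number of colours carried in $X_n$. By proposition~\ref{pr:collapse} the points of $X_n$ have finitely many types, the greatest of which has height at most $2m'$. If $m'=m$, this type absorbs all the new points. If $m'<m$, the types of the new points have height at most $2m'+2\leq2m$. This proves \eqref{eq:Y}. With lemma~\ref{le:resolve}(1) and remark~\ref{re:one}, we get $\cV\subseteq\cV_{n,\delta(n)}$.

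Consider now the usual term for bounded width,
\[
  \omega(y_0,\dots,y_M)=\bigwedge_{i\leq M}\Big(y_i-\bigvee_{j\neq i}y_j\Big).
\]
If a point $p$ belongs to a value of $\omega$ in $L(Y)$, then $p\dn$ contains an antichain of $M+1$ points, so $p=\top$. The value at $(w_0\up,\dots,w_M\up)$ is $\{\top\}$. Let $m=n+1$ and
\[
  \sigma(x,y)=t_{m,2m+1}(x)\wedge\omega(y).
\]
If the trace of $a\in L(Y)^m$ resolves no level, then $t_{m,2m+1}(a)=\ZERO$ by \eqref{eq:Y}. If it resolves a level, then $\dim\gen a=\infty$ by lemma~\ref{le:resolve}(3). In that case every $t_{m,d}(a)$ is non empty, hence contains $\top$. So $L(Y)$, and with it $\cV$, satisfies the identities
\[
  \sigma(x,y)\leq t_{m,d}(x)\qquad(d\in\NN).
\]
In a finite algebra $t_{m,d}$ vanishes for large $d$. Hence $\sigma$ vanishes in all the finite members of $\cV$. It does not vanish in $L(Y)$, by lemma~\ref{le:resolve}(2).
\end{proof}

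\begin{proof}[Proof of theorem~\ref{th:main}]
(1)$\Rightarrow$(2)\enskip For $n\geq2$ this follows from theorem~\ref{th:linear} and fact~\ref{fa:DJ}. For $n=1$, the algebras of $\cV_{1,0}$ have dimension at most $0$, as we saw in section~\ref{se:sequences}. They are the boolean algebras.

(2)$\Rightarrow$(3) and (2)$\Rightarrow$(4) are clear.

(3)$\Rightarrow$(1)\enskip If $d\geq\delta(n)$, then $\cV_{n,d}$ contains an infinite $(n+1)$-generated algebra by theorem~\ref{th:example}.

(4)$\Rightarrow$(5)\enskip A finitely generated Hausdorff algebra $L$ embeds in the product of its finite quotients $L/kL$. Every variety is generated by its finitely generated members.

(5)$\Rightarrow$(1)\enskip This is proposition~\ref{pr:nofmp}.
\end{proof}

\section{Appendix}

For $n\geq2$, the growth of $\dim_m\cV_{n,d}$ as a function of $m$ has three regimes.
\begin{itemize}
  \item If $d<n$ it is bounded by $d$, because a chain $\ZERO\neq x_{d+1}\ll\cdots\ll x_1\ll\UN$ involves at most $n$ generators.
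  \item If $n\leq d<2n$ it lies between $m$ and $12m+2n$. The lower bound holds because $\cV_{n,d}$ contains all the totally ordered algebras.
  \item If $d\geq2n$ it is infinite for every $m>n$.
\end{itemize}
The constant $12$ has not been optimised, and theorem~\ref{th:sequences} does not describe all the sequences of linear growth.

\begin{question}
  Can $12$ be replaced by $2$ in theorem~\ref{th:linear}, at the price of a larger constant term? Which growth rates smaller than $2$ occur?
\end{question}

The hypothesis of theorem~\ref{th:linear} can be checked effectively for each given $n$ when $\cV$ is finitely based. By fact~\ref{fa:DJ} it says that $\cV$ contains none of the $n$-generated algebras of dimension $2n$. There are finitely many of these, and they can be listed by means of fact~\ref{fa:types}. Beyond the threshold, proposition~\ref{pr:nofmp} concerns subvarieties and leaves the following open.

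\begin{question}
  Let $n\geq2$ and $d\geq2n$. Does $\cV_{n,d}$ itself have the finite model property? Is its equational theory decidable?
\end{question}

\end{document}
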